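# Splits, primitivity and pentagons in pure graphs

Claude

*Autonomous unpublished manuscript*

## 1. Abstract

Genest proved that a bicoloured graph with a split is pure if one of its essential decompositions consists of two pure graphs. He conjectured that every primitive pure graph is prime. We turn his theorem into a necessary and sufficient condition by adding one further alternative. That alternative cannot be dropped: for every $n\ge 19$ there is a primitive pure alternance graph of order $n$ with a split, so the conjecture is false. We also prove that every pure graph without an isolated white vertex, prime or not, has in its parity class a graph with an induced white pentagon.

## 2. Introduction

Pure graphs were introduced by Genest [8] as the obstructions to orthogonal (or compatible) cycle decompositions, in a setting wider than that of eulerian graphs. The central result of [8] is a sufficient condition for the purity of a graph with a split. The pure graphs that this condition does not produce from smaller ones are called primitive.

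The two conjectures that motivated this theory were proved in 2026: the Cycle Double Cover Conjecture by OpenAI (see Oum [12]) and Sabidussi's conjecture by Ulyanov [14]. Neither result characterizes pure graphs.

Fleischner, Genest and Jackson [7] studied reductions of 4-regular graphs along small edge cuts. They conjectured, as in [8], that the one-vertex graph and $K_5$ carry the only essentially 6-edge-connected obstructions. Brinkmann, Goedgebeur, Hägglund and Markström [4] found counterexamples, and Hägglund and Hoffmann-Ostenhof [9] constructed infinitely many. These give new prime pure graphs. They leave open whether a primitive pure graph can have a split.

Fan and Zhang [5] proved that an admissible transition system without an orthogonal cycle decomposition forces a $K_5$-minor. Fleischner, Bagheri Gh., Zhang and Zhang [6] refined this to minors that respect transitions. Both theorems concern eulerian graphs and allow contractions.

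We work with arbitrary bicoloured graphs. Theorem 5.3 determines exactly when a connected graph with a split is pure. Theorem 6.3 disproves the conjecture on primitive graphs. Theorem 7.4 shows that the one-point graph and the pentagon are the only minimal pure graphs, once isolated white vertices are excluded from the larger ones, under the operations of the parity class and vertex deletion.

## 3. Preliminaries

The notions in this section are those of [8]. A *bicoloured graph* is a finite simple graph whose vertices are black or white. There are two *moves*:

- at a white vertex $u$, complement the adjacencies inside $N(u)$ and reverse the colours on $N(u)$;
- at an edge $uv$ with black ends, complement locally at $u$, $v$, $u$ in turn, changing no colour.

The *parity class* $[G]$ consists of the graphs reachable from $G$ by moves. An *anticlique* is a maximal independent set. The graph $G$ is *pure* if no member of $[G]$ has an anticlique of black vertices. The white one-point graph and the white pentagon are pure.

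**Definition 3.1.** A *split* is a partition $V(G)=V_1\cup V_2$, with $|V_1|,|V_2|\ge2$, whose crossing edges form a complete bipartite graph (possibly empty). A graph with no split is *prime*. A split induces two *rooted graphs* $(G_i,z_i)$: keep $V_i$ and shrink the other side to an uncoloured root $z_i$.

**Definition 3.2.** A rooted graph $(G,z)$ has three *root graphs*:

- $rw(G)$, in which $z$ is white;
- $rb(G)$, in which $z$ is black;
- $rc(G)$, obtained from $rw(G)$ by moving at $z$ and then colouring $z$ black.

It has three kinds of *leaf graph*:

- $lw(G)=G-z$;
- $lb(G)$, obtained from $rw(G)$ by moving at $z$ and deleting $z$;
- $lc_v(G)$, for a neighbour $v$ of $z$, obtained from $rb(G)$ by moving at $zv$ (if $v$ is black) or at $v$ and then $z$ (if $v$ is white), and deleting $z$.

The *essential decompositions* along a split are the pairs $\{rw(G_i),lw(G_j)\}$, $\{rb(G_i),lb(G_j)\}$ and $\{rc(G_i),lc_v(G_j)\}$, where $\{i,j\}=\{1,2\}$.

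**Definition 3.3.** A family of parity classes is *closed* if it contains $[G]$ whenever it contains the class of a component of $G$, or the classes of both members of an essential decomposition of $G$. A pure graph $G$ is *primitive* if $[G]$ lies in the closure of a family of pure classes only when it lies in that family.

Connectedness and splits are invariants of $[G]$. So are the parity classes in the essential decompositions along a given split [8].

Alternance graphs are also known as circle graphs. We use the following correspondence in Section 6.

**Theorem 3.4 (Genest [8]).** *To a transition system of a connected 4-regular graph $\Gamma$ there corresponds a parity class $[G]$ of bicoloured alternance graphs on $V(\Gamma)$, with the following properties.*

1. *$G$ is pure if and only if the transition system has no orthogonal cycle decomposition.*
2. *A partition with at least two vertices on each side is a split of $G$ if and only if it defines an edge cut of $\Gamma$ of size 2 or 4.*
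3. *The root graphs of $G$ rooted at $z$ correspond to the ways of choosing the transitions at $z$.*

## 4. Parity classes and isotropic systems

We use Bouchet's isotropic systems [2][3]. Let $K=\mathbb F_2^2$. Its three nonzero elements are called *letters*. Put $\langle a,b\rangle=1$ if $a,b$ are distinct letters, and $\langle a,b\rangle=0$ otherwise. Summing over coordinates extends this form to $K^V$.

A letter with subscript $v$ also denotes the vector having that letter at $v$ and zero elsewhere. Likewise $w|U$ denotes the restriction of $w$ to $U$, extended by zero when needed.

**Definition 4.1.** A *system* $S=(V,L,f)$ consists of a totally isotropic subspace $L\subset K^V$ of dimension $|V|$ and a *forbidden* letter $f_v$ at each vertex. The other two letters at $v$ are *allowed*. If $a$ is one of them, the other is $a'=a+f_v$.

The elements of $L$ are the *words* of $S$. A vertex $v$ is *bad* if $f_v\in L$, and $S$ is *admissible* if it has no bad vertex. Two systems are *equivalent* if they differ by permutations of the letters at each vertex that respect the forbidden letters.

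**Definition 4.2.** A *transversal* $T$ assigns an allowed letter to each vertex. Its *code* is
$$C(T)=\{w\in L: w_v\in\{0,T_v\}\text{ for all }v\},$$
which we regard as a binary code. We call $T$ a *solution* if the supports of the words of $C(T)$ cover $V$. Its *rank* is $\dim C(T)$.

Let $t\in K^V$ have support $U$. The *minor* $S/t$, obtained by *fixing* $t$, has vertex set $V\setminus U$. Its words are the restrictions of those $w\in L$ that satisfy $w_u\in\{0,t_u\}$ on $U$. This is again a system [2], and the letters may be fixed in any order. The minor is *allowed* if all letters of $t$ are allowed.

Three observations will be used repeatedly.

**(M1)** Fix letters at all vertices except $z$. Since a one-vertex system has dimension one, exactly one letter survives at $z$.

**(M2)** If $v$ is bad, every word has $0$ or $f_v$ at $v$. Fixing any letter at $v$ then gives the same minor.

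**(M3)** Suppose the letters of $t$ are allowed, and $U$ is covered by words of the form $t|U_0$ with $U_0\subset U$. Then any solution of $S/t$, together with $t$, is a solution of $S$.

For a bicoloured graph $G$, let $M$ be the adjacency matrix over $\mathbb F_2$, with diagonal entry $1$ exactly at the white vertices. Let $S(G)$ have the words $(x,Mx)$, with $(1,1)$ forbidden everywhere. Its bad vertices are the isolated white vertices of $G$.

**Lemma 4.3.**

1. *A move exchanges the two coordinates of $S(G)$ at its vertex, or at the two ends of its edge.*
2. *Every transversal with zero code becomes the constant transversal $(0,1)$ after suitable moves.*
3. *$G$ is pure if and only if $S(G)$ has no solution.*
4. *If an allowed minor of $S(G)$ is equivalent to $S(F)$, then $F$ is an induced subgraph of a member of $[G]$.*

*Proof.* (1) Write $m_u$ for the column of $u$, omitting the rows at which we exchange coordinates. An exchange at a white vertex $u$ adds $m_um_u^{\mathsf T}$ to the rest of $M$. An exchange at a black edge $uv$ adds $m_um_v^{\mathsf T}+m_vm_u^{\mathsf T}$ and interchanges $m_u$ with $m_v$. These are the two moves.

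(2) Let $U=\{v:T_v=(1,0)\}$. The condition $C(T)=0$ says that $M[U]$ is nonsingular. A nonempty $U$ therefore contains a white vertex or an edge with black ends. Moving there makes $U$ smaller.

(3) If $A$ is a black anticlique, take $T=(1,0)$ on $A$ and $T=(0,1)$ elsewhere. The words $(e_a,Me_a)$, $a\in A$, show that $T$ is a solution.

Conversely, let $T$ be a solution. Choose $A\subset V$ and a basis $(c_a)_{a\in A}$ of $C(T)$ such that the support of $c_a$ meets $A$ exactly in $a$. Let $T^0$ be obtained by changing $T_a$ to $T_a'$ on $A$. A word of $C(T^0)$ is orthogonal to each $c_a$, so it vanishes on $A$. It then belongs to $C(T)$ and is zero.

By (2) we may assume that $T^0=(0,1)$ everywhere. Now $c_a=(e_a,Me_a)$, and $Me_a$ vanishes on $A$. Thus $A$ is black and independent. It is maximal because the $c_a$ cover $V$.

(4) Fixing $(0,1)$ at $u$ deletes $u$. To fix $(1,0)$, first exchange the coordinates at $u$ by one or two moves. This is possible unless $u$ is black and isolated, in which case the letter fixed is irrelevant. Moves in an induced subgraph are also moves in the whole graph. Hence the minor is equivalent to the system of an induced subgraph of a member of $[G]$. By (2), further moves turn this subgraph into $F$. ∎

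## 5. Purity along a split

Let $(G,z)$ be a rooted graph, and let $L$ be the space of words of $S(rb(G))$. Write $X=(1,0)$, $Y=(1,1)$, $Z=(0,1)$. Changing the colour of $z$ adds the first coordinate at $z$ to the second. Together with Lemma 4.3(1), this identifies the following systems up to equivalence:

| graph | operation at $z$ | graph | operation at $z$ |
|---|---|---|---|
| $rw(G)$ | forbid $X$ | $lw(G)$ | fix $Z$ |
| $rb(G)$ | forbid $Y$ | $lb(G)$ | fix $Y$ |
| $rc(G)$ | forbid $Z$ | $lc_v(G)$ | fix $X$ |

**Definition 5.1.** For a transversal $T$ of $V-z$, let $C$ consist of the words having $0$ or $T_v$ at each $v\ne z$. By (M1), exactly one letter occurs at $z$ in $C$; call it the *type* of $T$.

We say that $T$ is *covering* if $C$ covers $V-z$. It is *strongly covering* if the words of $C$ that vanish at $z$ already cover $V-z$. Let $R$ be the set of types of covering transversals. Call the rooted graph *strong* if it has a strongly covering transversal.

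By Lemma 4.3(3):

- the root graph forbidding $t$ is pure if and only if $R\subset\{t\}$;
- the leaf graph fixing $t$ is pure if and only if $t\notin R$ and the rooted graph is not strong.

The next lemma is an algebraic version of the two-colour interchange familiar from circuit covers (see [1][13], and [7] for 4-regular graphs).

**Lemma 5.2.** *If $|R|=1$, the rooted graph is strong.*

*Proof.* Let $T$ be covering, of type $t$. Let $C_0$ consist of the words of $C$ vanishing at $z$, and let $W$ be the set of vertices of $V-z$ that $C_0$ does not cover. Choose $g\in C$ with $g_z=t$. Since $C=C_0+\langle g\rangle$, we have $g_v=T_v$ throughout $W$.

By (M1), there is a word $d$ with $d_z\ne0$, with $d_v\in\{0,f_v\}$ on $W$, and with $d_v\in\{0,T_v\}$ on the remaining vertices. The word $g+d$ has an allowed letter at every vertex of $W$.

Let $T^*$ agree with $g+d$ on $W$ and with $T$ elsewhere. The space associated with $T^*$ contains both $C_0$ and $g+d$, so $T^*$ is covering. Its type must be $t$. Since $(g+d)_z\neq t$, it follows that $(g+d)_z=0$. Thus $T^*$ is strongly covering. ∎

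**Theorem 5.3.** *Let a split of a connected bicoloured graph $G$ induce the rooted graphs $G_1,G_2$. Then $G$ is pure if and only if*

1. *some essential decomposition along this split consists of two pure graphs, or*
2. *for some $i$, all three root graphs of $G_i$ are pure.*

*Proof.* The off-diagonal block of $M$ is $n_1n_2^{\mathsf T}$, where $n_i$ is the indicator of $N(z_i)$. Given $x=(x_1,x_2)$, put $\xi_1=n_2\cdot x_2$ and $\xi_2=n_1\cdot x_1$. The word of $rb(G_i)$ determined by $(x_i,\xi_i)$ agrees with $(x,Mx)$ on $V_i$. At its root it has the entry $(\xi_i,\xi_j)$.

Exchange the coordinates at $z_2$. The words of $S(G)$ are now obtained by joining two words with equal root entries and dropping the roots. By the table, an essential decomposition forbids a letter $t$ at one root and fixes the same letter at the other.

Consider transversals $T_1,T_2$ of the two sides. If their types agree, their union is a solution exactly when both are covering. If their types differ, the root entries must vanish, so the union is a solution exactly when both are strongly covering. Hence
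$$G\text{ is pure}\iff R_1\cap R_2=\emptyset\text{ and }G_1,G_2\text{ are not both strong.}\tag{$*$}$$

Condition (1) says that, for some $i$ and $t$, we have $R_i\subset\{t\}$, $t\notin R_j$, and $G_j$ is not strong. Condition (2) says that some $R_i$ is empty, in which case $G_i$ is not strong. By $(*)$, either condition implies purity.

Conversely, suppose that $G$ is pure and (2) fails. Then $R_1,R_2$ are disjoint nonempty sets of letters. There are only three letters, so $R_i=\{t\}$ for some $i$. By Lemma 5.2, $G_i$ is strong. By $(*)$, $G_j$ is not strong and $t\notin R_j$. This is (1). ∎

The sufficiency of (1) is Genest's theorem. A disconnected graph is pure exactly when one of its components is pure. Theorem 5.3 therefore reduces purity completely to prime graphs.

In [8], a vertex $u$ of a pure graph $G$ is called *critical* if some root graph of $(G,u)$ is not pure. It is *tight* if $G-u$ is not pure. Several results there assume that the two notions agree. They always do.

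**Corollary 5.4.** *Every critical vertex of a pure graph is tight.*

*Proof.* One root graph of $(G,u)$ is $G$ itself, so $|R|\le1$. Since $u$ is critical, $R\ne\emptyset$. By Lemma 5.2, $(G,u)$ is strong, so the leaf graph $G-u$ is not pure. ∎

## 6. Primitive pure graphs with a split

To show that alternative (2) is needed, we construct prime pure graphs having a vertex that is not critical. The ring of four blocks below, and the colour argument within it, are those of Hägglund and Hoffmann-Ostenhof [9], in 4-regular form. What we add is that the ring remains an obstruction when new vertices are inserted into three of its edges.

Let $\Gamma_{17}$ have the vertices $\alpha$ and $a_i,b_i,c_i,d_i$ for $i\in\mathbb Z_4$. For each $i$ it contains the *strip* $P_i$ with edges
$$a_{i-1}b_i,\quad a_{i-1}c_i,\quad b_ic_i,\quad b_id_i,\quad c_id_i,\quad c_ia_i,\quad d_ia_i.$$
Its remaining edges are $d_1d_3$, $d_2d_4$ and the four edges $b_i\alpha$. We specify one transition at each vertex, the other being its complement:
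$$\begin{gathered}
\{a_ic_i,a_id_i\},\quad \{b_i\alpha,b_ic_i\},\quad \{c_ib_i,c_id_i\},\\
\{d_ic_i,d_id_{i+2}\},\quad\{\alpha b_1,\alpha b_3\}.
\end{gathered}$$

Call the edges $a_1b_2$, $a_1c_2$ and $b_1\alpha$ *open*. To obtain $\Gamma_{n+1}$ from $\Gamma_n$, subdivide two disjoint open edges and identify the two subdividing vertices. The four resulting edges are open. Old vertices keep their transitions, and the new vertex receives arbitrary ones.

All these graphs are simple and 4-regular. The construction can always continue: an open edge avoiding the latest new vertex is disjoint from some edge at that vertex.

**Lemma 6.1.** *Whatever the transitions at the new vertices, $\Gamma_n$ has no orthogonal cycle decomposition.*

*Proof.* Suppose it has one, and give each cycle its own colour. At every vertex, the two transitions carry the same pair of distinct colours.

Consider the block $\{a_i,b_i,c_i,d_i\}$, omitting subscripts. Let $p,q$ be the colours entering at $b,c$ from the direction of $a_{i-1}$. Let $\delta$ be the colour leaving at $d$, and $\rho$ the colour leaving at $b$ towards $\alpha$. Let $x,y,w,u,s$ be the colours of $bc,bd,cd,ac,ad$. Then
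$$\{\rho,x\}=\{p,y\},\qquad \{x,w\}=\{q,u\},\qquad \{w,\delta\}=\{y,s\},\qquad u\ne s,$$
and each displayed set has two elements.

We claim that $p\ne q$ implies $\delta\notin\{p,q\}$.

- If $\delta=p$, the third equation gives $s=p$ and $y=w$. Neither $q$ nor $u$ equals $p$, so $x\ne p$. The first equation now gives $x=y=w$, which is impossible.
- If $\delta=q$, then $w\ne q$, so $x=q$ and $w=u$. Since $s\ne u$, we get $y=w$. Since $x\ne p$, again $x=y=w$.

Each colour occurs an even number of times on the six edges leaving the block. So when $p\neq q$, the three distinct colours $p,q,\delta$ are also the colours of the two outgoing edges at $a$ and of the edge $b\alpha$.

The transition at $a_{i-1}$ gives $p_i\neq q_i$ for $i\ne2$. In particular, three distinct colours leave block 1 along the open edges. Each colour occurs an even number of times at each new vertex. The same three colours therefore arrive at $b_2,c_2,\alpha$, and $p_2\ne q_2$ as well.

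Put $I_i=\{p_i,q_i\}$. Let $r_i$ be the colour at $\alpha$ of the edge that was originally $b_i\alpha$. We have shown that
$$I_i\sqcup\{\delta_i\}=I_{i+1}\sqcup\{r_i\}\qquad(i\in\mathbb Z_4).$$
Since $\delta_i=\delta_{i+2}\notin I_{i+2}$, it follows that $\delta_i\in\{r_i,r_{i+1}\}$. Thus $\{r_1,r_2\}$ meets $\{r_3,r_4\}$, and $\{r_2,r_3\}$ meets $\{r_4,r_1\}$.

However, the transitions at $\alpha$ force either $r_1=r_2\ne r_3=r_4$ or $r_1=r_4\ne r_2=r_3$. Each possibility contradicts one of these intersections. ∎

**Lemma 6.2.** *Every edge cut of $\Gamma_n$ with at least two vertices on each side has size at least 6.*

*Proof.* First let $n=17$, and let $U$ be the side avoiding $\alpha$, so that $2\le|U|\le15$. Write $e(U)$ for the number of edges inside $U$. The cut has size $4|U|-2e(U)$, so it suffices to prove $2|U|-e(U)>2$.

Put $U_i=U\cap V(P_i)$ and $h_i=|U_i\cap\{a_{i-1},a_i\}|$, and define
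$$\varepsilon_i=2|U_i|-e(U_i)-h_i-\tfrac12|U\cap\{d_i\}|.$$
Each $a_i$ lies in two strips, so $2|U|-e(U)\ge\sum\varepsilon_i$.

Within a strip, any $k\ge2$ vertices span at most $2k-3$ edges. They span at most $2k-4$ if they include both ends $a_{i-1},a_i$ without being the whole strip. Consequently $\varepsilon_i$ equals $0$ for the empty set, $\frac12$ for the whole strip and $1$ for a single end. In all other cases it is at least $\frac32$.

- If $U$ contains none of the $a_i$, either two of the $U_i$ are nonempty, or one equals $U$ and has $\varepsilon_i\ge\frac52$.
- If $U$ contains all the $a_i$, each $\varepsilon_i$ is at least $\frac12$ and one is at least $\frac32$.
- Otherwise two strips have $h_i=1$, so $\sum\varepsilon_i\ge2$. Equality would force $|U|=1$.

In each case $\sum\varepsilon_i>2$.

Now let $z$ be the new vertex of $\Gamma_{n+1}$, and let $U$ be the side of a cut avoiding $z$. This cut is at least as large as the cut of $U$ in $\Gamma_n$. Induction applies unless the other side has exactly two vertices. In that case the cut has size at least 6 because the graph is simple. ∎

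**Theorem 6.3.** *For every $n\ge19$ there is a primitive pure alternance graph of order $n$ that is not prime.*

*Proof.* Let $H$ correspond to $\Gamma_{n-1}$, and let $z$ be a new vertex. By Theorem 3.4 and the two lemmas, $H$ is prime, hence connected, and all three root graphs of $(H,z)$ are pure.

Form $G$ by colouring $z$ black and attaching a black pendant vertex $p$ to it. This is an alternance graph: in a double occurrence word for $H$, replace one occurrence of $z$ by $pzp$. The sets $V(H)-z$ and $\{z,p\}$ form a split. It induces $G_1=(H,z)$, so $G$ is pure by Theorem 5.3(2).

There is no other split. Since $H$ is prime, the side containing $p$ must be some $\{p,v\}$. If $v\ne z$, then $z$ is the only neighbour of $v$, and $\{v,z\}$ is a side of a split of $H$.

The rooted graph $G_2$ is the path $z_2zp$. All its root and leaf graphs have black anticliques:

- $\{z\}$ in $rw(G_2)$ and $rb(G_2)$;
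- $\{z_2,p\}$ in $rc(G_2)$;
- $\{p\}$ in $lw(G_2)$ and $lb(G_2)$;
- $\{z,p\}$ in $lc_z(G_2)$.

Hence no essential decomposition of $G$, or of any member of $[G]$, consists of two pure graphs. Since $G$ is also connected, the family of all pure classes other than $[G]$ is closed. Thus $G$ is primitive. ∎

The partial results towards the conjecture in [8] use the fact that every vertex of the primitive graphs already listed is critical. This holds for the one-point graph and the pentagon, but fails for $H$.

## 7. Pure graphs and the pentagon

Theorem 5.3 says nothing about prime pure graphs. We now show that they too contain the pentagon.

Call a system *pentagon-free* if no allowed minor is equivalent to the system of the white pentagon. We will use the following test.

**(P)** Suppose five vertices $v\in\mathbb Z_5$ carry allowed letters $h_v$ such that every $f_v+h_{v-1}+h_{v+1}$ is a word. Then the system on these five vertices is equivalent to that of the white pentagon.

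Indeed, taking $f_v=(1,1)$ and $h_v=(0,1)$ turns these words into the basis $(e_v,Me_v)$.

For a word $w$, let $p(w)\in\mathbb F_2^V$ indicate the vertices where $w$ has an allowed letter. Thus $p_v=\langle w_v,f_v\rangle$, and $p$ is linear. The nonzero words in its kernel are called *forbidden words*.

Relative to a transversal $T$, we write $w_v=s_vf_v+p_vT_v$. The letters $T_v,T_v',f_v$ then have $(s_v,p_v)=(0,1),(1,1),(1,0)$ respectively.

Suppose $S$ has no forbidden word. Then $p$ is a bijection, and the word $T$ with $p(T)=\mathbf 1$ is a solution. Relative to $T$, the words satisfy $s=\Lambda p$, where $\Lambda$ is symmetric and $\Lambda\mathbf 1=0$. So $\Lambda$ is the Laplacian modulo 2 of a simple graph, which we call the *skeleton* of $S$. Two vertices $u,v$ are adjacent in it exactly when the word with $p=e_u$ has $f_v$ at $v$. Also, $C(T)=\ker\Lambda$.

**Definition 7.1.** A *forest system* is a system without forbidden words whose skeleton is a forest. A solution is *simple* if its code has a basis with disjoint supports. These supports are its *classes*.

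The incidence matrix $\partial$ of a forest is injective, and $\Lambda=\partial\partial^{\mathsf T}$. A forest system is therefore the direct sum of the systems of its trees, and these trees are the classes of $T$.

Let $T$ be a simple solution of any system $S$, with classes $W_1,\dots,W_r$. Write $S_j$ and $S_{jk}$ for the minors obtained by fixing $T$ outside $W_j$ and outside $W_j\cup W_k$. In these minors $T$ remains a simple solution, with the remaining classes. By (M3), their solutions extend by $T$ to solutions of $S$.

**Lemma 7.2.** *If $r\ge2$ and every $S_{jk}$ is a forest system, then $S$ is a forest system.*

*Proof.* Each $S_{jk}$ is the direct sum of the tree systems $S_j$ and $S_k$. Lift a word of $S_j$ to a word of $S$ with $s=0$ outside $W_j$. Its part on $W_k$ is a word of $S_k$ with $s=0$, and so equals $0$ or $T|W_k$. Subtracting these parts leaves a lift supported in $W_j$. Thus $L$ contains the direct sum of the spaces of the $S_j$. The dimensions agree, so equality holds. ∎

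The following proof adapts the circuit chains of Alspach, Goddyn and Zhang [1]. Statement (B) plays the role that Hamilton weights play in the work of Lai and Zhang [10], Zhang [15], and in [6].

**Theorem 7.3.** *Let $S$ be pentagon-free.*

**(A)** *If $S$ is admissible, it has a solution.*

**(B)** *If $S$ has exactly one solution, and that solution is simple, then $S$ is a forest system.*

*Proof.* We prove both statements by induction on $n=|V|$. They are immediate for $n\le1$.

Under the hypothesis of (B), the solution $T$ is itself a word. There is no forbidden word $d$, since $T+d$ would be another solution.

**Step 1: statement (B) with at least two classes.**

With three or more classes, apply induction to the $S_{jk}$ and use Lemma 7.2. Suppose there are two classes. By induction, the skeletons of $S_1,S_2$ are trees $\tau_1,\tau_2$. Let $\partial$ be the incidence matrix of their union.

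Every word is orthogonal to $T|W_1$ and $T|W_2$. Hence $s=\partial\sigma$ for a unique edge set $\sigma$. The map $w\mapsto\sigma$ has kernel $C(T)$, so by dimension it is onto. On this kernel $\partial^{\mathsf T}p=0$. The words are therefore exactly the pairs $(s,p)$ satisfying
$$s=\partial\sigma,\qquad \partial^{\mathsf T}p=(I+N)\sigma \tag{7.1}$$
for some $\sigma$, where $N$ is a fixed matrix.

Isotropy makes $N$ symmetric. In $S_j$ we have $s=\partial\partial^{\mathsf T}p$, so $N$ vanishes on pairs of edges from the same tree. It suffices to show that $N=0$.

Suppose $N_{ee'}=1$. If this is the only nonzero entry in each of the rows $e$ and $e'$, then $\sigma=e+e'$ and $p=0$ give a forbidden word.

We may therefore assume that the row of some edge $e'=xy$ of $\tau_2$ has at least two nonzero entries. Choose a path $P=v_0\dots v_\ell$ in $\tau_1$, with $\ell\ge2$, whose first and last edges $e_1,e_2$ are its only edges $e$ with $N_{ee'}=1$.

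*Case 1: $\ell$ is odd.* Denote $v_0,v_1,v_{\ell-1},v_\ell$ by $1,2,3,4$, and put $P^\circ=P-e_1-e_2$. Fix $T$ outside $\{1,2,3,4,x,y\}$. By (7.1), the resulting minor has the following words.

| $\sigma$ | word |
|---|---|
| $P^\circ$ | $f_2+T_3'+T_4$ |
| $P^\circ$ | $f_3+T_2'+T_1$ |
| $e_1+P^\circ+e'$ | $f_1+T_3'+T_y'+T_x'$ |
| $e'$ | $f_y+T_1+T_4+T_x'$ |
| $e_2+P^\circ+e'$ | $f_4+T_2'+T_y'+T_x'$ |

Now fix $T_x'$. Test (P), applied in the cyclic order $2,3,1,y,4$, shows that we have obtained the pentagon. This is a contradiction.

*Case 2: $\ell$ is even.* Take a word $u$ with $\sigma=P$. On $\tau_1$, its vector $p$ changes value exactly across the edges of $P$. Also $p_x=p_y$. By adding words of $C(T)$, arrange that $p_{v_0}=p_{v_\ell}=1$ and $p_x=p_y=0$. Then $u$ has the letter $T'$ at $v_0,v_\ell$ and the letter $T$ on the rest of its support.

We claim that $S/u$ is admissible. Suppose $c$ is bad in $S/u$, and lift $f_c$ to a word $w$ of $S$. The support of $s(w)$ contains $c$, lies in $\{c,v_0,v_\ell\}$, and is even on each class. By symmetry we may assume it is $\{c,v_0\}$.

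Thus $\sigma(w)$ is the path $Q$ from $v_0$ to $c$ in $\tau_1$. Moreover, $p(w)$ is $1$ at $v_0$, is $0$ at $v_\ell$, and vanishes outside the support of $u$.

Let $Q\cap P=v_0\dots v_i$. The value of $p(w)$ at $v_\ell$ shows that $i$ is odd, so $0<i<\ell$. If $Q$ continued beyond $v_i$, its next vertex would have $p(w)=1$ while lying outside the support of $u$. Hence $Q=v_0\dots v_i$, which contains $e_1$ but not $e_2$. By (7.1), $p(w)$ takes different values at $x$ and $y$. Both lie outside the support of $u$, a contradiction.

By induction, $S/u$ has a solution. By (M3), $S$ has a solution with the letter $T'$ at $v_0$, contrary to uniqueness. This completes Step 1.

**Step 2: chains.**

In both remaining cases, $S$ is admissible and has no solution of rank at least 2. Call a solution of $S/f_z$ a *chain at $z$*. We prove three facts.

**(a)** *Every chain $T$ at $z$ is simple. If its classes are $W_1,\dots,W_m$, then each $g_j=f_z+T|W_j$ is a word of $S$.* We call $m$ the *length* of the chain.

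Let $C$ and the type of $T$ be as in Definition 5.1. If the type were allowed, $T$ would be strongly covering and would extend to a solution of rank at least 2. So the type is $f_z$, and $C$ is a binary code covering $V$. Let $\lambda_v$ be its coordinate functionals.

Since $z$ is not bad, $\lambda_z$ is a sum of other coordinate functionals. Choose such an expression
$$\lambda_z=\lambda_{v_1}+\dots+\lambda_{v_m}$$
with $m$ minimum. The $\lambda_{v_j}$ are independent. If $v\ne z$ and $\lambda_v$ lies in their span, then $\lambda_v$ equals one of them; otherwise the expression could be shortened. Let $F$ consist of all vertices whose functionals lie in this span.

Suppose $F\ne V$. The words of $C$ vanishing on $F$ cover $V\setminus F$. Fix $T$ outside $F$. In this minor, each vertex of $F-z$ carries an allowed letter in some word, so it is not bad. The displayed relation shows that $z$ is not bad either. By induction and (M3), we get a solution of $S$ whose code contains a nonzero word vanishing on $F$. Its rank is at least 2, a contradiction.

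Thus $F=V$. The basis of $C$ dual to the $\lambda_{v_j}$ consists of the required words $g_j$.

**(b)** *Let $a$ be an allowed letter at $z$. The solutions of $S/a_z$ are the restrictions of solutions of $S$ having $a$ at $z$, and the chains of length $m\ge2$. Such a chain has rank $m-1$ in $S/a_z$.*

A solution of type $a$ extends to $S$. A solution of any other type is strongly covering, and is therefore a chain. For a chain, the words of $C$ vanishing at $z$ are the sums of an even number of the $g_j$. They cover $V-z$ exactly when $m\ge2$.

**(c)** *Suppose a chain $T$ has length at least 3, and no other chain at $z$ agrees with it on a whole class. Then $S/f_z$ is a forest system.*

Given $j\ne k$, choose a third index $l$. After fixing $T$ outside $W_j\cup W_k\cup\{z\}$, the word $g_l$ makes $z$ bad. By (M2), $(S/f_z)_{jk}$ is an allowed minor of $S$, and so is pentagon-free. Any solution of this minor extends to a chain agreeing with $T$ on $W_l$. Its solution is therefore unique. Induction and Lemma 7.2 prove (c).

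**Step 3: statement (B) with one class.**

Let $T$ be the solution and $A$ the skeleton. By (a), a chain at $z$ is the restriction of a word with $p=\mathbf 1+e_z$. Exactly one word has this value of $p$, and its restriction is a chain. Denote its length by $m(z)$.

The word $g_j$ shows that $z$ has an odd number of neighbours in $W_j$. Hence
$$1\le m(z)\le\deg_A z,\qquad m(z)\equiv\deg_A z\pmod 2 .$$

Suppose $z$ is a leaf of $A$, with neighbour $v$. By (b), $S/T_z$ has a unique solution, and its rank is one. Fixing $T_z$ imposes $p_z=p_v$, so this minor has skeleton $A-z$. By induction $A-z$ is a tree, and so is $A$.

Suppose now that $A$ has no leaf. There are three possibilities for a vertex $z$.

- *$m(z)=1$.* By (b), $S/T_z'$ has no solution, so by induction it has a bad vertex $v$. Then $T_z'+f_v$ is a word of $S$. This says that $z$ is a leaf, so this possibility does not occur.
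- *$m(z)=2$.* By (b) and induction, the skeleton of $S/T_z'$ is a tree. As $\deg_A z$ is even, fixing $T_z'$ imposes $p_z=\sum_{u\in N_A(z)}p_u$. This skeleton is therefore $A*z-z$, where $*$ denotes local complementation.
- *$m(z)\ge3$.* By (c), the skeleton $A-z$ of $S/f_z$ is a forest with $m(z)$ components.

In the last case, each tree of $A-z$ has at least two leaves, all adjacent to $z$. Each tree thus forms a cycle with $z$. A leaf $\ell$ of one tree has degree 2 in $A$, so $m(\ell)=2$. But $A*\ell-\ell$ still contains the cycles through the other trees, a contradiction.

Hence $m(z)=2$ for every $z$, and all degrees in $A$ are even. Take a leaf $\ell$ of the tree $A*z-z$. Its degree in $A$ is $1$ if it is not adjacent to $z$, and $\deg_A z\pm1$ if it is. Both values are odd. This contradiction proves (B).

**Step 4: statement (A).**

Suppose $S$ is admissible and has no solution. At each $z$, at least one of the two allowed minors is admissible. Otherwise there would be words $a_z+f_u$ and $a_z'+f_v$, and these are not orthogonal.

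By induction and (b), there is a chain at every $z$. So the image of $p$ contains every $\mathbf 1+e_z$. It does not contain $\mathbf 1$, since that would give a solution. It follows that $n$ is odd and the image consists of all vectors of even weight. The kernel of $p$ is then $\{0,f\}$, where $f=\sum_vf_v$.

Fix $z$. There are exactly two chains at $z$, coming from the two words with $p=\mathbf 1+e_z$. These words differ by $f$. The chains therefore disagree at every vertex, and by (a) their lengths have opposite parities.

The system $S/f_z$ has the forbidden word $f|(V-z)$. By (c), neither length can be 3 or more. The lengths are thus 1 and 2. By (b) and induction, the skeletons of both $S/a_z$ and $S/a_z'$ are trees.

For $u\ne z$, let $w^u$ be the word with $p=e_u+e_z$ and letter $a$ at $z$. The neighbours of $u$ in the first tree are the vertices where $w^u$ has a forbidden letter. The word $w^u+f$ plays the same role for the second tree. The two trees are therefore complementary, and
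$$\binom{n-1}{2}=2(n-2).$$
Since $n$ is odd, $n=5$, and the first tree is a path $1,2,3,4$.

Write $w^i=a_z+b_i+\sum_{j\sim i}f_j$, where $b_i$ is allowed. Then $S$ contains the words
$$\begin{aligned}
f+w^1+w^4&=f_z+b_1'+b_4', & f+w^3&=f_1+a_z'+b_3',\\
w^1+w^2&=f_3+b_1'+b_2', & w^3+w^4&=f_2+b_3'+b_4',\\
f+w^2&=f_4+a_z'+b_2'.
\end{aligned}$$
By (P), in the cyclic order $z,1,3,2,4$, the system $S$ is the pentagon. This contradiction proves (A). ∎

**Theorem 7.4.** *If $G$ is pure and has no isolated white vertex, then some member of $[G]$ contains an induced white pentagon.*

*Proof.* The system $S(G)$ is admissible, and by Lemma 4.3(3) it has no solution. By Theorem 7.3(A), it is not pentagon-free. Apply Lemma 4.3(4). ∎

Since the white pentagon is itself pure, we obtain an exact hereditary statement.

**Corollary 7.5.** *For a bicoloured graph $G$, the following are equivalent:*

1. *no member of $[G]$ has a connected pure induced subgraph of order at least 2;*
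2. *no member of $[G]$ has an induced white pentagon.*

Theorems 5.3 and 7.4 reduce purity to prime graphs and locate a pentagon in each nontrivial case. They do not list the prime pure graphs. We have also not settled the following question. For 4-regular graphs, it is essentially the conjecture of Fleischner and Jackson on minimal contra pairs (see [11][15]).

**Problem 7.6.** Let $S$ be a nonempty admissible system such that every $S/f_z$ has a solution. Suppose that $S/u$ is inadmissible for every nonzero word $u$ having only allowed letters, and that $S$ has no solution. Must $S$ be the pentagon?
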